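\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{D-finiteness of the general solution is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irreducible algebraic differential equation of order $r$ and degree
at most $d$, whose coefficients are integers of absolute value at most $H$. We
prove that if its general solution satisfies a linear differential equation over
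$\QQ(t)$, then it satisfies one of order at most $(2H)^{(rd)^{Cr}}$, where $C$ is
an absolute constant. For fixed $r$ and $d$ this is polynomial in $H$, and the
order can exceed $H$ already for $r=d=2$. We also give an algorithm, valid over
every finitely generated field of characteristic zero with a derivation, that
decides whether a system of algebraic differential equations implies a linear
differential equation for a given unknown.
\end{abstract}

\maketitle

\section{Introduction}

Let $(B,\partial)$ be a differential field of characteristic zero, the main
example being $\QQ(t)$ with $\partial=d/dt$. Let $P\in B[y_0,\dots,y_r]$ be an
irreducible polynomial that involves $y_r$, viewed as the differential equation
$P(y,y',\dots,y^{(r)})=0$, and let $S=\partial P/\partial y_r$. The field
\[
K=\Quot\bigl(B[y_0,\dots,y_r]/(P)\bigr)
\]
has a unique derivation $D$ that extends $\partial$ and satisfies $Dy_i=y_{i+1}$
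for $i<r$. The class $f\in K$ of $y_0$ is the \emph{general solution} of $P$. We
define the \emph{linear order of $P$} to be
\[
\lambda(P)=\dim_B\ \sum_{j\ge 0}B\cdot D^jf .
\]
This is the least order of a nonzero linear differential operator over $B$ that
annihilates $f$ or, equivalently, that annihilates every solution of $P$ at which
$S$ does not vanish. It is infinite if there is no such operator. When it is
finite, $f$ is called \emph{D-finite}, or holonomic.

D-finite functions are much easier to compute with than solutions of nonlinear
equations; see \cite{Stanley,KauersBook} for the former and \cite{AST} for the
latter. It is therefore a basic problem to recognize them: \emph{can one decide
from $P$ whether $\lambda(P)$ is finite?} If it is, then a search for linear
relations among $f,Df,D^2f,\dots$ will succeed. The difficulty is to know when an
unsuccessful search may be stopped.

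For $r=0$ the function $f$ is algebraic and $\lambda(P)\le\deg P$. In higher order
no bound depending only on the order and the degree can exist. Indeed, for a
rational number $N\ne0,1$, the general solution of
\begin{equation}\label{eq:example}
N\,yy''-(N-1)\,y'^{\,2}=0
\end{equation}
is $a(t+b)^N$, with $a$ and $b$ independent constants. Its linear order over
$\QQ(t)$ is $N+1$ if $N$ is a positive integer, and is infinite otherwise.

The corresponding problem one level down, that of deciding whether all solutions
of a linear equation are algebraic, was solved by Singer \cite{Singer80}. For the
present problem the earlier results that we know of concern special situations.
In order one there is the classical classification of equations without movable
branch points \cite{Matsuda}. Harris and Sibuya \cite{HS} and Singer
\cite{Singer86} determined when reciprocals and certain other expressions in
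D-finite functions are again D-finite. Particular functions have been shown not
to be D-finite through their singularities \cite{FGS}, or through the algebraic
relations among solutions of their equations; see \cite{FLLN} for a recent
discussion. For constant coefficients, Belabbas and Chen \cite{BC} gave a
sufficient condition for a polynomial system to embed in a linear one. The
bounds for closure properties in \cite{Kauers14,Gaillard,KP} either start from
linear equations or produce nonlinear ones. We know of no earlier bound on
$\lambda(P)$, and no earlier decision procedure over $\QQ(t)$, for equations of
arbitrary order.

Our first theorem provides an explicit bound.

\begin{headthm}\label{thm:bound}
There is an absolute constant $C$ with the following property. Let $r\ge1$ and
$d\ge2$, and let $P\in\ZZ[t,y_0,\dots,y_r]$ be an irreducible polynomial that
involves $y_r$, has total degree at most $d$, and has coefficients of absolute
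value at most $H$. If the general solution of $P$ is D-finite over $\QQ(t)$, then
\[
\lambda(P)\le(2H)^{(rd)^{Cr}}.
\]
\end{headthm}

Two comments on Theorem~\ref{thm:bound} are in order. For fixed $r$ and $d$ the
bound is a polynomial in $H$, and by \eqref{eq:example} it cannot be replaced by
anything smaller than $H+1$. Also, a function that satisfies an algebraic
differential equation is a copy of the general solution of its \emph{minimal
equation}, the irreducible equation of least order that it satisfies. The theorem
therefore applies to every such function whose minimal equation is known.

The second theorem allows systems of equations and more general coefficients.
Here $B$ is finitely generated over $\QQ$ as a field, and it is specified by
generators, the relations among them, and their derivatives. Thus the coefficients
may involve algebraic numbers, transcendental parameters, or functions such as
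$e^t$. Solutions are taken in arbitrary differential field extensions of $B$.

\begin{headthm}\label{thm:algorithm}
There is an algorithm that, given $B$ and a finite system of algebraic ordinary
differential equations over $B$ in unknowns $y,z_1,\dots,z_m$, decides whether some
nonzero linear differential operator over $B$ annihilates the $y$-coordinate of
every solution, and if so finds one of least order. Moreover, $\lambda(P)$ is
computable for every irreducible $P$ over $B$.
\end{headthm}

Decidability cannot be taken for granted for questions of this kind. For
instance, Denef and Lipshitz \cite{DL} proved that it is undecidable whether such a
system has a nonzero power series solution.

Both theorems rest on Lemma~\ref{lem:poles}. It gives a computable integer $J$
such that, if $f$ is D-finite, no derivative of $f$ has a worse pole than the worst
of $f,Df,\dots,D^Jf$, along any divisor of any model of $K$ over $B$. To prove it
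we study the Taylor series $\sum_j(D^jf)s^j/j!$ on nonarchimedean discs. The index
of its dominant term behaves like a local exponent. If this exponent could vary
with the initial conditions, then differentiating with respect to them would
produce a logarithm, and D-finiteness rules logarithms out. So the exponent is a
kind of critical value, and critical values can be found by elimination.

Several ingredients have well-known sources. Taylor expansion at a generic point
and the use of Gauss norms come from the theory of $p$-adic differential equations
\cite{DR}. The idea of controlling all Taylor coefficients by finitely many is due
to Bautin \cite{Bautin}; see also \cite{FY}. Lemma~\ref{lem:critical} is a
logarithmic variant of the finiteness of asymptotic critical values \cite{KOS} and
of their computation by elimination \cite{JK}.

We stress that our results concern a single operator that annihilates the general
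solution. For example, every solution $ae^{bt}$ of $yy''=y'^{\,2}$ is D-finite, but
the linear order of this equation is infinite. We do not decide the D-finiteness of
a particular power series given by initial values and an equation that may not be
minimal. Besides that problem, it would be interesting to know whether, for fixed
$r$, the bound in Theorem~\ref{thm:bound} can be made polynomial in both $H$
and $d$.

\section{Preliminary lemmas}

We first construct the finite set of critical values. Let $x=(x_1,\dots,x_n)$ be
variables, let $F_1,\dots,F_q,G\in\QQ[x]$ with $G\ne0$, and let
$g,h_1,\dots,h_p\in\QQ[x,1/G]$. For a field $\Lambda\supseteq\QQ$, let $W(\Lambda)$
be the set of $(x,a,b)\in\Lambda^n\times\Lambda^p\times\Lambda^q$ such that
\begin{equation}\label{eq:W}
F_1(x)=\dots=F_q(x)=0,\qquad G(x)\ne0,\qquad
\nabla g(x)=\sum_{j=1}^pa_j\nabla h_j(x)+\sum_{i=1}^qb_i\nabla F_i(x).
\end{equation}
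Put $\psi(x,a,b)=\bigl(g(x),a_1h_1(x),\dots,a_ph_p(x)\bigr)$, let
$Z\subseteq\CC^{1+p}$ be the Zariski closure of $\psi(W(\CC))$, and define
\begin{equation}\label{eq:E}
E=\{\mu\in\CC\mid(\mu,0,\dots,0)\in Z\}.
\end{equation}

\begin{lemma}\label{lem:critical}
With this notation, the following hold.
\begin{enumerate}
\item The set $E$ is finite, and $E\cap\ZZ$ can be computed from the data.
\item Let $\Lambda$ carry a nonarchimedean absolute value that is trivial on $\QQ$,
and let $\nu\in\ZZ$. If there is $(x,a,b)\in W(\Lambda)$ with $|g(x)-\nu|<1$ and
$|a_jh_j(x)|<1$ for all $j$, then $\nu\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin a variable $u$ with $uG=1$, so that $g$, the $h_j$ and their gradients
become polynomials in $x$ and $u$. Let $I\subseteq\QQ[x,u,a,b,\mu,c_1,\dots,c_p]$
be generated by $1-uG$, the equations in \eqref{eq:W}, $\mu-g$, and the
$c_j-a_jh_j$. Then $Z$ is the zero set of $I\cap\QQ[\mu,c]$, and generators of this
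ideal can be computed \cite[Chapter~3]{CLO}. Setting $c=0$ in them gives polynomials
in $\QQ[\mu]$ whose set of common zeros is $E$. Hence $E\cap\ZZ$ is computable
once $E$ is known to be finite. In the situation of (2), the generators vanish at
$\psi(x,a,b)$. Reducing modulo the maximal ideal of the valuation ring shows that
they vanish at $(\nu,0,\dots,0)$, which proves (2).

Suppose that $E$ is infinite. Then the line $\ell=\CC\times\{0\}$ lies in $Z$, and
hence in the closure of $\psi(W_0)$ for some irreducible component $W_0$ of
$W(\CC)$. In particular $g$ is not constant on $W_0$. The $F_i$ vanish on $W_0$, so
\eqref{eq:W} gives
\begin{equation}\label{eq:dg}
dg=\sum_ja_j\,dh_j\qquad\text{in }\Omega_{\CC(W_0)/\CC}.
\end{equation}
If all the products $a_jh_j$ were zero on $W_0$, then for each $j$ either $a_j$ or
$h_j$ would be zero on $W_0$, and we would get $dg=0$. So $\psi(W_0)$ is not
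contained in $\ell$.

By blowing up and normalizing, we obtain a normal projective model $Y$ of $W_0$ on
which $\psi$ extends to a morphism $Y\to\PP^{1+p}$, and such that the preimage of
the closure $\overline\ell$ is a divisor. Some prime component $\Gamma$ of this
divisor maps onto $\overline\ell$. Let $w$ be the order of vanishing along $\Gamma$,
with valuation ring $\cO_w$ and uniformizer $\pi$. Then $w(a_jh_j)>0$ for all $j$,
and $g\in\cO_w$ has transcendental residue over $\CC$.

Extend $g$ to elements $g,g_2,\dots,g_k\in\cO_w$ whose residues form a transcendence
basis of $\CC(\Gamma)$. Then $dg,dg_2,\dots,dg_k,d\pi$ is a basis of the free module
$\Omega_{\cO_w/\CC}$. So there is a derivation $\eta$ of $\cO_w$ with $\eta(g)=1$ and
$\eta(\pi)=0$, and its extension to $\CC(Y)$ satisfies $w(\eta h)\ge w(h)$ for every
$h$. Applying $\eta$ to \eqref{eq:dg} gives $1=\sum_ja_j\eta(h_j)$, where every term
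on the right has positive valuation. This contradiction proves (1).
\end{proof}

For the next two lemmas, let $v\colon K^*\to\ZZ$ be a discrete valuation that is
trivial on $\QQ$, and write $|a|=2^{-v(a)}$. Fix $\rho=2^{-\alpha}$ with $\alpha>0$
irrational. Consider the ring
\[
\cA=\Bigl\{\,\sum_{j\ge0}c_js^j\in K[[s]]\ \Big|\ |c_j|\rho^j\to0\Bigr\},
\qquad\text{normed by}\qquad
\Bigl|\sum_jc_js^j\Bigr|=\max_j|c_j|\rho^j .
\]
Since $\alpha$ is irrational, for $0\ne u\in\cA$ the maximum is attained at a unique
index, which we denote by $\nu(u)$. Let $\cM=\Quot(\cA)\subseteq K((s))$, and let
$\delta=s\,d/ds$.

\begin{lemma}\label{lem:gauss}
The norm extends to an absolute value on $\cM$, and $\nu$ extends to a homomorphism
$\cM^*\to\ZZ$. For every $u\in\cM^*$ one has
\[
\Bigl|\frac{\delta u}{u}-\nu(u)\Bigr|<1 .
\]
Moreover, $|u|\le1$ implies $|\delta u|<1$.
\end{lemma}

\begin{proof}
A nonzero $u\in\cA$ is the sum of a monomial $cs^{\nu(u)}$ and a series of strictly
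smaller norm. It follows that the norm is multiplicative and that $\nu$ is additive
on products, which gives the two extensions. Every $u\in\cM^*$ can then be written
as $cs^{\nu(u)}(1+\varepsilon)$ with $c\in K^*$ and $|\varepsilon|<1$. The
inequality $|\delta u|\le|u|$ is clear on $\cA$, and passes to $\cM$ by the quotient
rule. Hence $\delta u/u-\nu(u)=\delta\varepsilon/(1+\varepsilon)$ has absolute value
less than $1$. Finally, if $|u|<1$ then $|\delta u|<1$. If $|u|=1$, then $\nu(u)=0$
because $\alpha$ is irrational, and again $|\delta u|<1$.
\end{proof}

The following lemma expresses the absence of logarithms in $\cM$. Its conclusion
would fail for $u=\log s$, for which $\delta u=1$ and $\delta^2u=0$.

\begin{lemma}\label{lem:nolog}
Let $U\subseteq\cM$ be a $K$-vector space of dimension at most $p$. Then there are
$a_1,\dots,a_p\in\cM$ with $|a_j|\le1$ such that
\[
\delta u=\sum_{j=1}^pa_j\,\delta^{j+1}u\qquad\text{for every }u\in U.
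\]
\end{lemma}

\begin{proof}
Let $U'=K+U$, of dimension $k+1\le p+1$, and choose $0\ne z\in\cA$ with
$zU'\subseteq\cA$. The elements of $zU'$ whose coefficient of $s^{\nu(z)}$ is zero
form a complement of $Kz$, and no nonzero element of this complement has index
$\nu(z)$. Repeating this argument inside the complement, we find a basis
$z,zu_1,\dots,zu_k$ of $zU'$ with pairwise distinct indices. Thus
$1,u_1,\dots,u_k$ is a basis of $U'$, and the integers $\nu_i=\nu(u_i)$ are
distinct and nonzero.

From Lemma~\ref{lem:gauss} and the identity
\[
\frac{\delta^{j+1}u}{u}=\delta\Bigl(\frac{\delta^ju}{u}\Bigr)
+\frac{\delta^ju}{u}\cdot\frac{\delta u}{u},
\]
we get $|\delta^ju_i/u_i-\nu_i^{\,j}|<1$ for all $j$, by induction. Consider the
linear system
\[
\sum_{j=1}^ka_j\frac{\delta^{j+1}u_i}{u_i}=\frac{\delta u_i}{u_i},
\qquad i=1,\dots,k.
\]
Its coefficients lie in the valuation ring of $\cM$, and its matrix reduces to the
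invertible rational matrix $(\nu_i^{\,j+1})$. So it has a solution with $|a_j|\le1$.
Put $a_j=0$ for $j>k$. The asserted identity is $K$-linear in $u$ and holds for
$1,u_1,\dots,u_k$, hence on all of $U'$.
\end{proof}

We now return to the equation $P$. Assume that $r\ge1$, so that $f\ne0$, and that
$B$ is finitely generated over $\QQ$. Let $e=\trdeg_\QQ K$ and $p=e+1$. Extend $D$ to
$K(s)$ by $Ds=0$, and put
\begin{equation}\label{eq:gh}
\Delta=s\Bigl(D+\frac{\partial}{\partial s}\Bigr),\qquad
g=\frac{\Delta f}{f},\qquad h_j=\Delta^jg\quad(1\le j\le p).
\end{equation}
Choose generators $x_1,\dots,x_n$ of the field $K(s)$ over $\QQ$, and generators
$F_1,\dots,F_q$ of the ideal of polynomial relations among them. Represent $g$ and
the $h_j$ by elements of $\QQ[x,1/G]$, where $G$ is a polynomial that is nonzero in
$K(s)$. Let $E$ be the finite set \eqref{eq:E} attached to these data, and define
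\begin{equation}\label{eq:J}
J=\max\bigl(\{0\}\cup(E\cap\ZZ)\bigr).
\end{equation}
This integer is defined whether or not $f$ is D-finite.

\begin{lemma}\label{lem:poles}
Suppose that $\lambda(P)<\infty$. Then for every discrete valuation $v$ of $K$ that
is trivial on $B$, and every $j\ge0$,
\[
v(D^jf)\ \ge\ \min_{0\le i\le J}v(D^if).
\]
\end{lemma}

\begin{proof}
Fix $\rho$, $\cA$ and $\cM$ as above. The Taylor map
\[
T\colon K\to K[[s]],\qquad T(c)=\sum_{j\ge0}\frac{D^jc}{j!}\,s^j,
\]
is a ring homomorphism with $\delta T(c)=sT(Dc)$. Let $z_1,\dots,z_e$ be a
transcendence basis of $K$ over $\QQ$. Let $\xi_l$ be the derivation
$\partial/\partial z_l$ of $K$, acting on $K((s))$ coefficientwise. It commutes with
$\delta$.

\smallskip
\emph{Step 1: $T(K)\subseteq\cM$ and $\xi_lT(K)\subseteq\cM$.}
Let $K_0$ be the set of $c\in K$ such that $V_c=\sum_jB\cdot D^jc$ is
finite-dimensional over $B$. By the Leibniz rule $K_0$ is a subring. It contains $B$
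and all $D^jf$, so its quotient field is $K$.

Since $v$ is trivial on $B$, every finite-dimensional $B$-subspace of $K$ is bounded.
Let $c\in K_0$. Then $V_c$ is bounded, so $T(c)\in\cA$. If $\beta_1,\dots,\beta_k$
generate the field $B$, then $\xi_l(B)\subseteq\sum_iB\cdot\xi_l(\beta_i)$. By the
Leibniz rule, $\xi_l(V_c)$ therefore lies in a finite-dimensional $B$-subspace, so
$\xi_lT(c)\in\cA$ as well. The claim follows by taking quotients.

\smallskip
\emph{Step 2: a basis of variations.}
Extend $T$ to $\Phi\colon K[s]\to\cM$ by $\Phi(s)=s$. The coefficient of lowest order
of a nonzero polynomial in $s$ is also the coefficient of lowest order of its image.
So $\Phi$ is injective and extends to $K(s)$. We have $\Phi\Delta=\delta\Phi$, as one
checks on $K$ and on $s$. Regard $\cM$ as a $K(s)$-module through $\Phi$, and consider
the derivations
\[
\theta_0=\delta\Phi,\qquad\theta_l=\xi_l\Phi\quad(1\le l\le e)
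\]
from $K(s)$ to $\cM$. Each of them satisfies $\theta_l\Delta=\delta\theta_l$.

These derivations are linearly independent over $\cM$. Indeed, $\theta_0(s)=s$ and
$\theta_l(s)=0$ for $l\ge1$, while the matrix $(\theta_l(z_i))_{1\le l,i\le e}$ has
entries in $K[[s]]$ and is the identity modulo $s$. Hence $\theta_0,\dots,\theta_e$ is
a basis of the dual of the $(e+1)$-dimensional space
$\Omega_{K(s)/\QQ}\otimes_{K(s)}\cM$.

\smallskip
\emph{Step 3: $\nu(Tf)\in E$.}
Put $u_l=\theta_l(f)/\Phi(f)$ for $0\le l\le e$. Then
\[
\theta_l(g)=\frac{\delta\theta_l(f)}{\Phi(f)}
-\frac{\theta_l(f)\,\delta\Phi(f)}{\Phi(f)^2}=\delta u_l,
\qquad\text{and so}\qquad\theta_l(h_j)=\delta^{j+1}u_l .
\]
Apply Lemma~\ref{lem:nolog} to the $K$-span of $u_0,\dots,u_e$. We obtain
$a_1,\dots,a_p\in\cM$ with $|a_j|\le1$ and $\theta_l(g)=\sum_ja_j\theta_l(h_j)$ for all
$l$. By Step 2,
\[
dg=\sum_{j=1}^pa_j\,dh_j\qquad\text{in }\Omega_{K(s)/\QQ}\otimes_{K(s)}\cM .
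\]
This space is the quotient of $\cM^n$ by the span of the vectors $\nabla F_i(\Phi(x))$.
Thus $(\Phi(x),a,b)\in W(\cM)$ for some $b\in\cM^q$.

We have $\Phi(g)=\delta T(f)/T(f)$ and $\Phi(h_j)=\delta^j\Phi(g)$. So
Lemma~\ref{lem:gauss} gives $|\Phi(g)-\nu(Tf)|<1$ and $|a_j\Phi(h_j)|<1$. By
Lemma~\ref{lem:critical}(2), $\nu(Tf)\in E$.

\smallskip
It follows that the dominant term of $T(f)\in\cA$ has index at most $J$. As $|j!|=1$
and $\rho<1$, we get
\[
|D^jf|\,\rho^j\le\max_{0\le i\le J}|D^if|\qquad\text{for every }j.
\]
The integer $J$ does not depend on $\rho$. Letting $\alpha$ tend to $0$ through
irrational values proves the lemma.
\end{proof}

The last lemma converts this bound on poles into a bound on the linear order. We use
the derivation
\begin{equation}\label{eq:Dtilde}
\widetilde D=S\partial+S\sum_{i<r}y_{i+1}\frac{\partial}{\partial y_i}
-R\frac{\partial}{\partial y_r},
\qquad\text{where}\qquad
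R=\partial P+\sum_{i<r}y_{i+1}\frac{\partial P}{\partial y_i},
\end{equation}
of $B[y_0,\dots,y_r]$. Here $\partial$ acts on the coefficients of a polynomial. We
have $\widetilde DP=0$, and $\widetilde D$ induces $SD$ on $K$.

\begin{lemma}\label{lem:dimension}
Suppose that $P$ has degree at most $d$ in $y_0,\dots,y_r$, and that
$\lambda(P)<\infty$. Then
\[
\lambda(P)\le d\binom{m+r}{r},\qquad\text{where }m=2J(d-1)+1 .
\]
\end{lemma}

\begin{proof}
The derivation $\widetilde D$ raises degrees by at most $d-1$, and
\[
D\Bigl(\frac{A}{S^k}\Bigr)=\frac{S\,\widetilde DA-kA\,\widetilde DS}{S^{k+2}}
\]
for every polynomial $A$. By induction, $S^{2i}D^if$ is the class of a polynomial of
degree at most $2i(d-1)+1$. Hence, for $i\le J$, the element $S^{2J}D^if$ is the class
of a polynomial of degree at most $m$.

Let $X$ be the normalization of the closure of $\{P=0\}$ in $\PP^{r+1}_B$, and let
$X_\infty$ be the pullback to $X$ of the hyperplane at infinity. Then
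$S^{2J}D^if\in H^0(X,\cO(mX_\infty))$ for $i\le J$. Applying Lemma~\ref{lem:poles} to
every prime divisor of $X$, we see that the same holds for all $i$. Therefore
\[
\lambda(P)\le\dim_BH^0(X,\cO(mX_\infty)).
\]

Projection from a $B$-point outside the hypersurface gives a finite morphism
$\varphi\colon X\to\PP^r_B$ of degree $d'\le d$ with
$\varphi^*\cO(1)\cong\cO(X_\infty)$. Choose a $B$-point $o\in\PP^r_B$ near which
$\varphi_*\cO_X$ is free, and let $\mathfrak m$ be its maximal ideal. The natural map
\[
H^0(X,\cO(mX_\infty))\longrightarrow
(\varphi_*\cO_X)(m)\otimes\cO_{\PP^r,o}/\mathfrak m^{m+1}
\]
is injective. Otherwise the norm of a nonzero element of its kernel would be a nonzero
form of degree $d'm$ vanishing to order at least $d'(m+1)$ at $o$. The target has
dimension $d'\binom{m+r}{r}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}

By Lemma~\ref{lem:dimension} it is enough to bound $J$. We use the following case of
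effective quantifier elimination over the reals \cite[Theorem~14.16]{BPR}.

\begin{quote}
Let $\Theta(\mu,\varepsilon,X_1,\dots,X_k)$ be a Boolean combination of sign conditions
on integer polynomials of degree at most $d_1\ge2$, with coefficients of bit size at
most $\tau$. Then the formula $\forall\varepsilon\,\exists X\ \Theta$ is equivalent
over $\RR$ to a Boolean combination of sign conditions on polynomials in $\ZZ[\mu]$
whose coefficients have bit size at most $\tau d_1^{O(k)}$.
\end{quote}

All implied constants in this section are absolute. Note that $rd\ge2$.

Here $B=\QQ(t)$, so $e=r+1$ and $p=r+2$. In the construction preceding
Lemma~\ref{lem:poles} we take $x=(t,y_0,\dots,y_r,s)$, the single relation $F_1=P$, and
$G=y_0S$. The derivation
\[
\widetilde\Delta=s\widetilde D+sS\frac{\partial}{\partial s}
\]
of $\ZZ[x]$ induces $S\Delta$ on $K(s)$. Define polynomials $A_j\in\ZZ[x]$ by
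\[
A_0=sy_1S,\qquad
A_{j+1}=y_0\bigl(G\,\widetilde\Delta A_j-(2j+1)A_j\,\widetilde\Delta G\bigr).
\]
By the quotient rule, the elements in \eqref{eq:gh} are represented by $g=A_0/G$ and
$h_j=A_j/G^{2j+1}$.

We have $\deg G\le d$, and $\widetilde\Delta$ raises total degrees by at most $d$. Hence
$\deg A_j\le(j+1)(2d+1)$. Write $\|A\|$ for the sum of the absolute values of the
coefficients of $A$. This norm is submultiplicative, a partial derivative of $A$ has
norm at most $\deg(A)\|A\|$, and $\|P\|\le(d+1)^{r+2}H$. For $j<p$ the recursion gives
$\|A_{j+1}\|\le(rd)^{O(1)}\|P\|^2\|A_j\|$. Thus, for $0\le j\le p$,
\begin{equation}\label{eq:sizes}
\deg A_j=O(rd),\qquad\|A_j\|\le(2H)^{(rd)^{O(1)}}.
\end{equation}

The set $\psi(W(\CC))$ is constructible, so its Zariski closure $Z$ is also its
Euclidean closure. Consequently, a real number $\mu$ belongs to $E$ if and only if for
every $\varepsilon>0$ there are complex $x,u,a,b,\gamma,c_1,\dots,c_p$ such that
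\begin{gather*}
P=0,\qquad uG=1,\qquad
G^{2p+2}\Bigl(\nabla g-\sum_ja_j\nabla h_j-b\nabla P\Bigr)=0,\\
\gamma G=A_0,\qquad c_jG^{2j+1}=a_jA_j\quad(1\le j\le p),\qquad
|\gamma-\mu|^2+\sum_j|c_j|^2<\varepsilon .
\end{gather*}
The factor $G^{2p+2}$ clears all denominators. Split the complex variables and equations
into real and imaginary parts. This multiplies the norm of a polynomial $A$ by at most
$2^{\deg A}$. By \eqref{eq:sizes}, we obtain a formula of the type quoted above with
\[
k=O(r),\qquad d_1=O(rd),\qquad\tau\le(rd)^{O(1)}\log_2(2H).
\]
Hence $E\cap\RR$ is defined by sign conditions on polynomials in $\ZZ[\mu]$ whose
coefficients are at most $(2H)^{(rd)^{O(r)}}$ in absolute value.

By Lemma~\ref{lem:critical}, the set $E\cap\RR$ is finite. Each of its points is
therefore a root of one of these polynomials that is not identically zero, since
otherwise all the signs would be constant in a neighborhood of that point. Cauchy's
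bound for the roots now gives $J\le(2H)^{(rd)^{O(r)}}$. If $\lambda(P)<\infty$, then
Lemma~\ref{lem:dimension} yields
\[
\lambda(P)\le d\,(2dJ+2)^r\le(2H)^{(rd)^{Cr}}
\]
for an absolute constant $C$. \qed

\section{Proof of Theorem~\ref{thm:algorithm}}

Arithmetic, linear algebra, Gr\"obner bases and polynomial factorization are all
effective over the finitely generated field $B$.

We first compute $\lambda(P)$ for an irreducible $P$ of order $r$ and degree $d$. If
$r=0$, then $K$ has dimension $d$ over $B$, and we put $N=d$. If $r\ge1$, take as
generators of $K(s)$ the given generators of $B$ together with $y_0,\dots,y_r,s$. The
ideal of relations among them is computed by elimination, and representatives of $g$
and the $h_j$ are computed from \eqref{eq:gh} and \eqref{eq:Dtilde}. By
Lemma~\ref{lem:critical}(1) we can then compute the integer $J$ of \eqref{eq:J}. Put
\[
N=d\binom{2J(d-1)+1+r}{r}.
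\]
In both cases, either $\lambda(P)\le N$ or $\lambda(P)=\infty$; for $r\ge1$ this is
Lemma~\ref{lem:dimension}.

Now test whether $f,Df,\dots,D^Nf$ are linearly dependent over $B$. After multiplication
by a power of $S$, this is linear algebra in $B[y_0,\dots,y_r]/(P)$. If they are
independent, then $\lambda(P)=\infty$. Otherwise let $k$ be least such that $D^kf$ lies
in the span of its predecessors. That span is stable under $D$, so $\lambda(P)=k$, and
the relation found gives an annihilating operator $L_P$ of least order.

Finally, let $\Sigma$ be a finite set of differential polynomials in $y,z_1,\dots,z_m$.
Choose a ranking in which every derivative of $y$ is lower than every derivative of the
$z_i$. The decomposition algorithm of Ritt and Kolchin \cite[Chapter~V]{Ritt},
\cite[Chapter~IV, \S9]{Kolchin} computes characteristic sets of finitely many prime
differential ideals $\mathfrak p_1,\dots,\mathfrak p_k$ whose intersection is the
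radical differential ideal generated by $\Sigma$. The decomposition may be redundant,
which does no harm. Each $\mathfrak p_i$ has a generic zero. Hence an operator $L$
annihilates the $y$-coordinate of every solution of $\Sigma$ if and only if
$Ly\in\mathfrak p_i$ for all $i$. If $k=0$ there are no solutions, and we return $L=1$.

Let $B\{y\}$ be the ring of differential polynomials in $y$ alone. If the
characteristic set of some $\mathfrak p_i$ has no element in $B\{y\}$, then
$\mathfrak p_i\cap B\{y\}=0$ by the choice of ranking, and no nonzero $L$ exists.
Otherwise, for each $i$, the lowest element of the characteristic set has an
irreducible factor $P_i\in B\{y\}$ with the same leader that lies in $\mathfrak p_i$,
and $\mathfrak p_i\cap B\{y\}$ is the ideal of the general solution of $P_i$. We compute
each $\lambda(P_i)$ as above. If one of them is infinite, no nonzero $L$ exists. If all
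are finite, then the operators sought are exactly the common left multiples of
$L_{P_1},\dots,L_{P_k}$. Their least common left multiple has order at most
$\sum_i\lambda(P_i)$ and is found by linear algebra. \qed

\end{document}
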